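\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A characterization of the moonshine VOA]{A characterization of the moonshine vertex operator algebra by means of top weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

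\begin{abstract}
We prove that a simple $C_2$-cofinite vertex operator algebra $V$ of rank $24$ with $V_1=0$ is rational and holomorphic as soon as every irreducible module other than $V$ has top weight greater than $1$. Together with the recent uniqueness theorem of Dong, Jiang, Jing and Ren, this shows that such a $V$ is the moonshine vertex operator algebra $V^\natural$. No unitarity is assumed, and the bound $1$ is best possible.
\end{abstract}
\maketitle

\section{Introduction}

Frenkel, Lepowsky and Meurman \cite{flm} built the moonshine vertex operator algebra (VOA) $V^\natural$ from the Leech lattice $\Lambda$. They conjectured that it is the only VOA $V$ with these properties:\\
(1) every irreducible $V$-module is isomorphic to $V$;\\
(2) $V$ has rank (central charge) $24$;\\
(3) $V_1=0$.

\medskip

Dong \cite{d} verified (1) for $V^\natural$. Uniqueness was first obtained under additional hypotheses on $V_2$. Dong, Griess and Lam \cite{dgl} assumed that $V_2$ is the Griess algebra, Lam and Yamauchi \cite{ly} assumed a Virasoro frame, and Abe, Lam and Yamada \cite{aly} needed only two orthogonal Ising vectors. Very recently, Dong, Jiang, Jing and Ren \cite{djjr} proved the conjecture for all $C_2$-cofinite VOAs. Each of these results keeps condition (1).

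Here we show that condition (1) only has to be checked in weights at most $1$.

\begin{thm}\label{main}
Let $V$ be a simple $C_2$-cofinite vertex operator algebra such that\\
$(1')$ every irreducible $V$-module not isomorphic to $V$ has top weight $>1$;\\
$(2)$ $V$ has rank $24$;\\
$(3)$ $V_1=0$.\\
Then $V$ is rational and holomorphic, and $V\cong V^\natural$.
\end{thm}

Conditions $(1')$ and $(3)$ merge into one: the irreducible modules of $V$ contain no vector of weight at most $1$ apart from the multiples of the vacuum. The bound cannot be improved, because the irreducible modules of $V_\Lambda^+$ have top weights $0,1,3/2$ and $2$. What is new in Theorem \ref{main} is that $V$ is rational and holomorphic, and our proof of this does not use \cite{djjr}. We quote that paper, whose proof is computer-assisted, only to identify $V$ at the end. For framed VOAs, \cite{ly} is enough for this last step.

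The proof goes as follows. The hypotheses make $V$ projective as a module over itself, and rationality follows. The characters of the irreducible modules then form a vector-valued modular function with a single polar term and no constant term. We pair it with Eisenstein and Poincar\'e series of weight $2$. The resulting identities force the modules of integral weight to form the representation category of a finite group $G$, as they would in an orbifold of a holomorphic VOA. If $G\neq1$, a subgroup of prime order $p$ gives an extension of $V$ with $p^2$ irreducible modules. For this extension the Eisenstein identity would make $1/p$ an integer.

The pairing with forms of weight $2$ is the easy half of Borcherds' duality \cite{b}. M\"oller and Scheithauer \cite{ms} used it with Eisenstein series to prove a dimension formula for cyclic orbifolds, where the modular representation is a known Weil representation. In our situation the representation is unknown, and this is the main difficulty. The use of Poincar\'e series to exclude large levels is in the spirit of Duncan and Frenkel \cite{df}.

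The closest earlier work without condition (1) is H\"ohn's \cite{h}. For unitary strongly rational VOAs he bounded the least weight of a non-vacuum primary vector in the irreducible modules, and showed that the value $2$ attained by $V^\natural$ is optimal in rank $24$. By Theorem \ref{main}, this least weight is at most $1$ for every other simple $C_2$-cofinite VOA of rank $24$. Applied to subalgebras of $V^\natural$, the theorem is an analogue of the fact that $\Lambda$ has covering radius $\sqrt2$ \cite[Chapter 23]{cs}.

\section{$C_2$-cofinite vertex operator algebra}

This section collects the known results that we use. We write $\ee(x)=\exp(2\pi\sqrt{-1}\,x)$, $q=\ee(\tau)$, $\Gamma=\SL_2(\Z)$, $\Gamma_N=\SL_2(\Z/N\Z)$, $S=\smat0{-1}10$ and $T=\smat1101$.

\begin{df}
A VOA $V$ is of \emph{CFT type} if $V=\C\vac\oplus V_1\oplus V_2\oplus\cdots$. It is \emph{strongly rational} if it is simple, self-dual, rational, $C_2$-cofinite and of CFT type. The \emph{top weight} of an irreducible module is its lowest $L(0)$-eigenvalue. We denote by $\Rep\,V$ the category of grading-restricted generalized $V$-modules.
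\end{df}

\begin{lem}[\cite{li}]\label{vaclike}
Let $w$ be a vector in a weak $V$-module $M$ with $L(-1)w=0$. Then $a_nw=0$ for all $a\in V$ and $n\ge0$, and $a\mapsto a_{-1}w$ is a homomorphism $V\to M$.
\end{lem}

\begin{thm}[\cite{hu2}, Proposition 2.11 of \cite{mc1}, Theorem 4.5 of \cite{mc2}]\label{rigid}
Let $V$ be a simple, self-dual, $C_2$-cofinite VOA of CFT type. Then $\Rep\,V$ is a finite rigid braided tensor category, and it contains every finitely generated weak $V$-module.
\end{thm}

In the next two theorems $V$ is strongly rational of rank $24$. Its irreducible modules are $M^0=V,M^1,\dots,M^r$, with top weights $h_i$, and we assume that $h_i>0$ for $i\ge1$. Put $\theta_i=\ee(h_i)$ and $\ch M=\mathrm{tr}_M\,q^{L(0)-1}$. Let $\eps_0,\dots,\eps_r$ be the standard orthonormal basis of $\C^{r+1}$, and set $X_V=\sum_i(\ch M^i)\,\eps_i$.

\begin{thm}[\cite{z,hu1,dln,djx}]\label{moddata}
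There is a unitary representation $\rho$ of $\Gamma$ on $\C^{r+1}$ with the following properties.

{\rm(i)} $X_V$ is holomorphic on the upper half plane, $X_V(\gamma\tau)=\rho(\gamma)X_V(\tau)$, and $\rho(T)\eps_i=\theta_i\eps_i$.

{\rm(ii)} The $\theta_i$ are roots of unity. If $\theta_i^N=1$ for all $i$, then $\rho$ factors through $\Gamma_N$. For diagonal $\gamma\in\Gamma_N$, the matrix $\rho(\gamma)\rho(S)$ is obtained by applying an automorphism of $\Q(\ee(1/N))$ to the entries of $\rho(S)$.

{\rm(iii)} $\Rep\,V$ is a semisimple modular tensor category with twists $\theta_i$. The matrix $\rho(S)=(S_{ij})$ is symmetric, $S_{0i}>0$, and $d_i=S_{0i}/S_{00}\ge1$ is the dimension of $M^i$ in this category. If $n_{ij}^k$ is the multiplicity of $M^k$ in $(M^i)'\boxtimes M^j$, then
\begin{equation}\label{balance}
 \frac{S_{ij}}{S_{00}}=\sum_k n_{ij}^k\,d_k\,\frac{\theta_k}{\theta_i\theta_j}.
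\end{equation}
\end{thm}

\begin{thm}[Theorem 3.2 of \cite{hkl}]\label{ext}
Let $U$ be a commutative associative algebra in $\Rep\,V$ which has trivial twist and contains $V$ with multiplicity one. Then its multiplication makes $U$ a VOA containing $V$, with the same Virasoro element.
\end{thm}

The last result is needed only for the final identification.

\begin{thm}[Theorem 1.1 of \cite{djjr}]\label{unique}
A strongly rational holomorphic VOA $V$ of rank $24$ with $V_1=0$ is isomorphic to $V^\natural$.
\end{thm}

\section{Modular function with a simple pole}

In this section $\rho$ is any finite-dimensional unitary representation of $\Gamma$ that factors through $\Gamma_N$, where $N\ge2$. Let $P$ and $P_T$ be the orthogonal projections onto the vectors fixed by $\Gamma$ and by $T$, and let $Y$ be the image of $P_T$. For $\gamma\in\Gamma_N$ with bottom row $(c,d)$, put
\[
 A(c,d)=P_T\,\rho(\gamma)|_Y .
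\]
This operator on $Y$ is unchanged when $\gamma$ is multiplied by $T$ on either side. So it depends only on $c$ modulo $N$ and on $d$ modulo $\gcd(c,N)$. Write $W=A(1,0)=P_T\rho(S)|_Y$. For a unit $u$ modulo $N$, write $\la u\ra=A(0,u)$, which is the restriction of $\rho\smat{u^{-1}}00u$ to $Y$. Then
\begin{equation}\label{rel}
 A(u,d)=\la u\ra W,\qquad \la u\ra W=W\la u^{-1}\ra .
\end{equation}

\begin{df}
A vector $\xi$ is a \emph{polar vector} of $\rho$ if there is a holomorphic function $X$ on the upper half plane such that $X(\gamma\tau)=\rho(\gamma)X(\tau)$ for all $\gamma\in\Gamma$, and $X(\tau)-q^{-1}\xi\to0$ as $\mathrm{Im}\,\tau\to\infty$.
\end{df}

A polar vector lies in $Y$ and is fixed by $\rho(-1)$. Below, $\sum^*_{d\,(c)}$ runs over the units $d$ modulo $c$, the inverse of $d$ is $\bar d$, and $J_1$ is the Bessel function.

\begin{lem}\label{ident}
Every polar vector $\xi$ satisfies
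\begin{equation}\label{eis}
 \sum_{c\mid N}\frac1{c^2}\sideset{}{^*}\sum_{d\,(c)}\ee(d/c)\,A(c,d)\,\xi
 =\prod_{p\mid N}(1-p^{-2})\,P\xi
\end{equation}
and
\begin{equation}\label{pet}
 \xi=2\pi\sum_{c\ge1}\frac{J_1(4\pi/c)}{c}\,K_c\,\xi,\qquad
 K_c=\sideset{}{^*}\sum_{d\,(c)}\ee\Bigl(\frac{d+\bar d}c\Bigr)A(c,d).
\end{equation}
\end{lem}

\begin{proof}
Let $g$ be a holomorphic modular form of weight $2$ for the principal congruence subgroup $\Gamma(N)$, and let $a_1$ denote the coefficient of $q^1$. The coordinates of $\sum_{\gamma\in\Gamma_N}(g|_2\gamma)\rho(\gamma)X$ are weakly holomorphic forms of weight $2$ for $\Gamma$. Their constant terms vanish by the residue theorem. The only term of $X$ with a non-positive exponent is $q^{-1}\xi$, so
\begin{equation}\label{res}
 \sum_{\gamma\in\Gamma_N}a_1(g|_2\gamma)\,\rho(\gamma)\xi=0 .
\end{equation}

For a nonzero row vector $x=(x_1,x_2)\in(\frac1N\Z/\Z)^2$, put $t=\ee(x_1\tau+x_2)$ and consider the division value of the Weierstrass function
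\[
 g_x=-\frac{\wp(x_1\tau+x_2;\tau)}{4\pi^2}
 =\frac1{12}+\sum_{n\in\Z}\frac{q^nt}{(1-q^nt)^2}-2\sum_{n\ge1}\frac{q^n}{(1-q^n)^2}.
\]
It is a holomorphic form of weight $2$ for $\Gamma(N)$, and $g_x|_2\gamma=g_{x\gamma}$. Expanding the fractions gives $a_1(g_x)=\alpha(x)+\alpha(-x)-2$. Here $\alpha(x)=m\,\ee(mx_2)$ if $x_1\equiv1/m\pmod\Z$ for a positive integer $m$, and $\alpha(x)=0$ otherwise.

Take $g=g_{(0,1/N)}$ in \eqref{res} and collect the $N$ matrices with each bottom row. Since $\rho(-1)\xi=\xi$, we get
\[
 \sum_{(c,d)}\alpha\Bigl(\frac cN,\frac dN\Bigr)A(c,d)\xi=\sum_{(c,d)}A(c,d)\xi
 =N^2\prod_{p\mid N}(1-p^{-2})\,P\xi ,
\]
where $(c,d)$ runs over all bottom rows. On the left only the positive divisors $c$ of $N$ contribute, with coefficient $(N/c)\,\ee(d/c)$. Each unit $d$ modulo $c$ has $N/c$ lifts modulo $N$. This proves \eqref{eis}.

Next let $g$ be the Poincar\'e series of weight $2$ for $\Gamma(N)$ attached to the function $q$. It is a cusp form whose expansions at the cusps are classical \cite[Sections 5.3 and 5.7]{r}. For $\delta\in\Gamma$,
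\[
 a_1(g|_2\delta)=\nu(\delta)-\frac{2\pi}N\sum_{c\ne0}\frac{J_1(4\pi/|c|)}{|c|}\sum_\gamma\ee\Bigl(\frac{a+d}c\Bigr).
\]
Here $\nu(\delta)$ counts the upper triangular classes in $\la T^N\ra\backslash\Gamma(N)\delta$. The inner sum runs over the classes $\gamma=\smat abcd$ in $\la T^N\ra\backslash\Gamma(N)\delta/\la T^N\ra$ with the given entry $c$.

Substitute this in \eqref{res}. The cosets $\Gamma(N)\delta$ partition $\Gamma$, so the terms $\nu(\delta)$ contribute $2N\xi$. For fixed $c>0$, the classes $\gamma$ correspond to the pairs $(a,d)$ modulo $Nc$ with $ad\equiv1\pmod c$. Hence $\sum_\gamma\ee((a+d)/c)\rho(\gamma)\xi=N^2K_c\xi$, and $-c$ gives the same sum. Division by $2N$ yields \eqref{pet}.
\end{proof}

We now describe the operators $A(c,d)$ in prime power level. The first step of the proof is the finite form of Jacquet's lemma (cf.\ \cite{cas}).

\begin{lem}\label{local}
Let $N=Q$ be a power of a prime $p$. Suppose that $\rho$ is irreducible, that it does not factor through $\Gamma_{Q/p}$, and that $W\ne0$. Then there is a Dirichlet character $\chi$ modulo $Q$ with the following properties.

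{\rm(i)} $Y$ is spanned by eigenvectors of the operators $\la u\ra$ with characters $\chi$ and $\bar\chi$.

{\rm(ii)} $A(c,d)=0$ if $p\mid c$ and $Q\nmid c$.

{\rm(iii)} Either $\chi$ is primitive and $W^*W=1/Q$, or $\chi$ is trivial, $Q=p$ and $W=-1/p$.

\noindent In particular $W$ is invertible, and the operator
\[
 E=Q^{-2}\Bigl(\,\sideset{}{^*}\sum_{d\,(Q)}\ee(d/Q)\la d\ra\Bigr)W^{-1}
\]
has norm $1/Q$.
\end{lem}

\begin{proof}
Choose $y\in Y$ and $\chi$ with $\la u\ra y=\chi(u)y$ and $Wy\ne0$. Let $Q'$ be the conductor of $\chi$ if $\chi\neq1$, and let $Q'=p$ if $\chi=1$. Let $H$ be the kernel of $\Gamma_Q\to\Gamma_{Q'}$. Each element of $H$ is uniquely a product of an upper unipotent, a diagonal and a lower unipotent element of $H$. The vector $\rho(S)y$ is fixed by the factors of the last two kinds. Hence its average over the upper unipotent elements of $H$ is fixed by $H$. This average is nonzero, because $P_T$ sends it to $Wy$. As $H$ is normal and $\rho$ is irreducible, $H$ acts trivially. Therefore $Q'=Q$, so either $\chi$ is primitive, or $\chi=1$ and $Q=p$.

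Let $\gamma$ have bottom row $(c,d)$ with $p\mid c$ and $Q\nmid c$. Then $p^2\mid Q$, the character $\chi$ is primitive, and $d$ is a unit. Choose $k$ with $\chi(1-kdQ/p)\ne1$, and then $x$ with $xc\equiv kQ/p\pmod Q$. Since $xc^2\equiv0\pmod Q$, the matrix
\[
 \gamma^{-1}T^x\gamma=\begin{pmatrix}1+xcd&xd^2\\-xc^2&1-xcd\end{pmatrix}
\]
is upper triangular. If $y'\in Y$ is an eigenvector with character $\chi^{\pm1}$, it follows that
\[
 P_T\rho(\gamma)y'=P_T\rho(T^x\gamma)y'=\chi(1-kdQ/p)^{\pm1}P_T\rho(\gamma)y'.
\]
So $A(c,d)y'=0$. By irreducibility the vectors $A(c,d)y$, for all bottom rows $(c,d)$, span $Y$. By \eqref{rel} we conclude that $Y=\C y+\C Wy$, and that $Wy$ has character $\bar\chi$. This proves (i) and (ii).

The projection $\rho(S)^{-1}P_T\rho(S)$ is the average over the lower unipotent matrices. Hence
\[
 W^*W=\frac1Q\sum_{c\bmod Q}A(c,1)=\frac1Q\Bigl(1+\sideset{}{^*}\sum_{u\,(Q)}\la u\ra W\Bigr).
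\]
If $\chi\ne1$, the last sum vanishes by (i). If $\chi=1$, then $W^*=\la-1\ra W=W$, and so $(W-1)(pW+1)=0$. A nonzero vector fixed by $W$ would be fixed by $S$ and $T$, and $\rho$ would be trivial. Thus $W=-1/p$, and (iii) holds.

Finally, the eigenvalues of the normal operator $\sum^*_d\ee(d/Q)\la d\ra$ are Gauss sums. They have absolute value $\sqrt Q$ if $\chi$ is primitive, and they equal $-1$ if $\chi=1$. In both cases $\|E\|=1/Q$.
\end{proof}

\begin{thm}\label{key}
Every polar vector $\xi$ satisfies $P_T\rho(S)\xi=P\xi$.
\end{thm}

\begin{proof}
The component of $\xi$ in an irreducible summand of $\rho$ is a polar vector of that summand. So we may assume that $\rho$ is irreducible. The assertion is clear if $\rho$ is trivial. Otherwise $P=0$, and it is again clear if $W=0$. It remains to show that $\xi=0$ when $\rho$ is non-trivial and $W\ne0$.

Take $N$ minimal and write $N=\prod_pQ_p$, with $Q_p$ a power of $p$. Then $\rho=\bigotimes_p\rho_p$, and $Y$, $W$ and $A(c,d)$ factor in the same way. Lemma \ref{local} applies to each $\rho_p$, and we mark its data with a subscript $p$. Let $\mathcal P_1$ be the set of primes $p\mid N$ with $\chi_p^2=1$, and let $\mathcal P_2$ consist of the other primes dividing $N$. For $p\in\mathcal P_2$ we have $Q_p\notin\{2,3,4,8\}$. So these prime powers, listed in increasing order, are termwise at least
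\begin{equation}\label{list}
 5,\ 7,\ 9,\ 11,\ 13,\ 16,\ 17,\ \dots
\end{equation}

\emph{Case 1: $|\mathcal P_2|\le6$.} We use \eqref{eis}. By Lemma \ref{local}(ii), the only divisors that contribute are $c=\prod_{p\in I}Q_p$, where $I\subset\mathcal P_1\cup\mathcal P_2$. For such $c$, the Chinese remainder theorem and \eqref{rel} give
\[
 \frac1{c^2}\sideset{}{^*}\sum_{d\,(c)}\ee(d/c)A(c,d)
 =\bigotimes_{p\in I}\la c/Q_p\ra_pE_pW_p\ \otimes\ \bigotimes_{p\notin I}\la c\ra_pW_p=Z_IE_IW.
\]
Here $E_I=\prod_{p\in I}E_p$ and $Z_I=\prod_{\ell\in I}Z_\ell$, where the $Z_\ell=\prod_{p\ne\ell}\la Q_\ell\ra_p$ are commuting unitary operators on $Y$. For $p\in\mathcal P_1$ the operators $\la u\ra_p$ are scalars, so $E_p$ commutes with every $Z_\ell$. Thus \eqref{eis} reads
\[
 \prod_{p\in\mathcal P_1}(1+Z_pE_p)\cdot\Bigl(\sum_{I\subset\mathcal P_2}Z_IE_I\Bigr)W\xi=0 .
\]
The factors $1+Z_pE_p$ are invertible because $\|E_p\|<1$. The sum is invertible too, because its distance from the identity is at most
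\[
 \prod_{p\in\mathcal P_2}\Bigl(1+\frac1{Q_p}\Bigr)-1\le
 \frac65\cdot\frac87\cdot\frac{10}9\cdot\frac{12}{11}\cdot\frac{14}{13}\cdot\frac{17}{16}-1<0.91 .
\]
Since $W$ is invertible, $\xi=0$.

\emph{Case 2: $|\mathcal P_2|\ge7$.} We use \eqref{pet}. Write $c=c_1c_2$, where $c_2$ is the largest divisor of $c$ prime to $N$. By Lemma \ref{local}(ii), $K_c=0$ unless $Q_p\mid c_1$ for every prime $p\mid c_1$. In that case
\[
 \|A(c,d)\|=\prod_{p\mid N,\ p\nmid c_1}\|W_p\|.
\]
The operator $A(c,d)$ depends on $d$ only modulo $c_1$. By the Chinese remainder theorem, the summation over $d$ modulo $c_2$ in $K_c$ therefore gives a classical Kloosterman sum whose two parameters are prime to $c_2$. Weil's bound \cite[Corollary 11.12]{ik} yields
\[
 \|K_c\|\le\sigma_0(c_2)\sqrt{c_2}\;\varphi(c_1)\prod_{p\mid N,\ p\nmid c_1}\|W_p\|,
\]
where $\sigma_0$ is the number of divisors and $\varphi$ is Euler's function. We have $|J_1(x)|\le x/2$ for $x\geq0$, and $\sum_{p^j\ge Q_p}\varphi(p^j)p^{-2j}=1/Q_p$. Hence \eqref{pet} gives
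\[
 \|\xi\|\le4\pi^2\zeta(3/2)^2\prod_{p\mid N}\Bigl(\|W_p\|+\frac1{Q_p}\Bigr)\,\|\xi\| .
\]
Each factor of the product is at most $1$. Indeed, $\|W_p\|\le Q_p^{-1/2}$, and $\|W_p\|=1/2$ when $Q_p=2$. For the seven numbers $Q$ displayed in \eqref{list}, the values of $Q^{-1/2}+Q^{-1}$ are less than
\[
 0.648,\ 0.521,\ 0.445,\ 0.393,\ 0.355,\ 0.313,\ 0.302,
\]
whose product is less than $0.002$. Since $4\pi^2\zeta(3/2)^2<270$, we get $\|\xi\|\le0.54\,\|\xi\|$. So $\xi=0$.
\end{proof}

\section{Holomorphy and uniqueness}

From now on $V$ is a simple $C_2$-cofinite VOA satisfying $(1')$, $(2)$ and $(3)$. The step from projectivity to rationality in the next proof goes back to Miyamoto \cite{mi}.

\begin{prop}\label{rational}
$V$ is strongly rational.
\end{prop}

\begin{proof}
By Lemma \ref{vaclike} and Schur's lemma, the kernel of $L(-1)$ on $V$ is $\C\vac$. So $V_1=0$ gives $V_0=\C\vac$. If $a\in V_{-1}$, then $L(-1)a\in\C\vac$, whence $(n+1)a_n=-(L(-1)a)_{n+1}=0$ for $n\ge0$. Skew-symmetry now gives $L(-1)a=0$, and so $a=0$. By induction $V_n=0$ for all $n<0$. Thus $V$ is of CFT type. The contragredient module $V'$ is irreducible of top weight $0$, so $V'\cong V$ by $(1')$. Hence Theorem \ref{rigid} applies.

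Let $f:M\to V$ be a surjection in $\Rep\,V$, and choose $w\in M$ of generalized weight $0$ with $f(w)=\vac$. By $(1')$ and $(3)$, no composition factor of $M$ has a nonzero vector of weight $1$. Therefore $L(-1)w=0$, and $f$ splits by Lemma \ref{vaclike}. So the unit object of $\Rep\,V$ is projective. A finite rigid tensor category with projective unit is semisimple \cite[Corollary 4.2.13]{egno}. Every weak $V$-module is the sum of its finitely generated submodules, and so is completely reducible.
\end{proof}

We can now use the notation of Theorem \ref{moddata}. Conditions $(1')$ and $(3)$ say exactly that $X_V-q^{-1}\eps_0\to0$, so $\eps_0$ is a polar vector of $\rho$. Let $B=\{i\mid\theta_i=1\}$, and let $\mathcal B$ be the full subcategory of direct sums of the modules $M^i$ with $i\in B$. Theorem \ref{key} gives
\begin{equation}\label{inv}
 P\eps_0=\sum_{j\in B}S_{0j}\,\eps_j .
\end{equation}
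We deduce the structure of $\mathcal B$ from the equality case in \eqref{balance}, as in M\"uger \cite{mu}.

\begin{prop}\label{tannaka}
$\mathcal B$ is a symmetric fusion subcategory of $\Rep\,V$. It is equivalent to the category of representations of a finite group $G$ of order $1/S_{00}$.
\end{prop}

\begin{proof}
The vector \eqref{inv} is fixed by $\rho(S)$, so $\sum_{j\in B}S_{ij}S_{0j}=S_{0i}$ for $i\in B$. For $i=0$ this says that $\sum_{j\in B}d_j^2=1/S_{00}$. For general $i\in B$ it can then be written as
\[
 \sum_{j\in B}d_j\Bigl(d_id_j-\frac{S_{ij}}{S_{00}}\Bigr)=0 .
\]
By \eqref{balance}, the expression in parentheses equals $\sum_kn_{ij}^kd_k(1-\theta_k)$. All dimensions are positive, so taking real parts shows that $\theta_k=1$ whenever $i,j\in B$ and $n_{ij}^k\ne0$.

Since $\mathcal B$ is closed under duals, it is therefore closed under $\boxtimes$. Its twist is trivial, so the balancing axiom shows that its braiding is symmetric. Its dimensions are positive. By Deligne's theorem \cite{de}, $\mathcal B$ is the representation category of a finite group $G$, and $|G|=\sum_{j\in B}d_j^2=1/S_{00}$.
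\end{proof}

\begin{prop}\label{prime}
The number $1/S_{00}$ is not a prime.
\end{prop}

\begin{proof}
Suppose that $1/S_{00}=p$ is prime. Then $G$ is cyclic of order $p$. We may number the modules so that $B=\{0,\dots,p-1\}$ and $M^k=(M^1)^{\boxtimes k}$ for $k\in B$.

The monodromy of the simple current $M^1$ with $M^i$ is a $p$-th root of unity $\zeta_i$. The module $M^k\boxtimes M^i$ has twist $\zeta_i^k\theta_i$, and its monodromy with $M^1$ is again $\zeta_i$. By \eqref{balance}, $S_{ki}=\zeta_i^{-k}d_i/p$ for $k\in B$. The rows of $\rho(S)$ with $k\in B$ are orthonormal, and it follows that
\[
 \sum_{i:\ \zeta_i=\zeta}d_i^2=p\qquad\text{for every $\zeta$ with }\zeta^p=1 .
\]
Each of these sums has at least $p$ terms. For $\zeta=1$ we have the indices in $B$. For $\zeta_i=\zeta\ne1$ we have the modules $M^k\boxtimes M^i$, whose twists are distinct. As $d_i\ge1$, each sum has exactly these $p$ terms, and all $d_i$ equal $1$.

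Thus there are $p^2$ irreducible modules, and all are simple currents. They form $p$ orbits of size $p$ under fusion with $M^1$, and $\theta_i^p$ is constant on each orbit. In particular
\begin{equation}\label{div}
 m=\#\{i\mid\theta_i^p=\ee(1/p)\}\quad\text{is divisible by }p.
\end{equation}
Moreover, $(M^i)^{\boxtimes p}$ has trivial monodromy with $M^1$, so it lies in $\mathcal B$. Its twist is $\theta_i^{p^2}$, which therefore equals $1$. So we may take $N=p^2$.

All entries of $\rho(S)\eps_0$ equal $1/p$. By Theorem \ref{moddata}(ii), the diagonal matrices in $\Gamma_N$ fix $\rho(S)\eps_0$. As $S$ normalizes them, they also fix $\eps_0$. For a unit $u$, the matrix $ST^{-pu}S^{-1}\smat{u^{-1}}00u$ has bottom row $(p,u)$. Hence
\[
 (A(p,u)\eps_0,\eps_0)=p^{-2}\sum_i\theta_i^{-pu}.
\]

Now take the inner product of \eqref{eis}, for $\xi=\eps_0$, with $\eps_0$. The term $c=1$ is $S_{00}=1/p$. The term $c=p^2$ is $p^{-4}\sum^*_{u\,(p^2)}\ee(u/p^2)=0$. The term $c=p$ is
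\[
 p^{-4}\sum_i\sum_{u=1}^{p-1}\bigl(\ee(1/p)\,\theta_i^{-p}\bigr)^u=p^{-4}(pm-p^2).
\]
By \eqref{inv}, the right side is $(1-p^{-2})/p$. We obtain $m=p-1$, which contradicts \eqref{div}.
\end{proof}

\begin{thm}
Let $V$ be a simple $C_2$-cofinite VOA satisfying $(1')$, $(2)$ and $(3)$. Then $V$ is rational and holomorphic, and $V\cong V^\natural$.
\end{thm}

\begin{proof}
Rationality is Proposition \ref{rational}. Suppose that the group $G$ of Proposition \ref{tannaka} is non-trivial, and choose a subgroup $C$ of prime order $p$. The functions on $G/C$ form a commutative algebra in the category of representations of $G$. This algebra has dimension $|G|/p$, its only invariants are the constants, and it has no nonzero proper $G$-stable ideal. By Theorem \ref{ext}, the corresponding object of $\mathcal B$ is a simple VOA
\[
 U=\bigoplus_{i\in B}m_iM^i\supset V,\qquad m_0=1,\qquad\sum_{i\in B}m_id_i=|G|/p .
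\]

We check that $U$ satisfies the hypotheses of the theorem. It has rank $24$, and $U_1=0$. It is $C_2$-cofinite, because irreducible $V$-modules are $C_2$-cofinite \cite{abd}. An irreducible $U$-module is a direct sum of irreducible $V$-modules. If its top weight is not greater than $1$, one of the summands is $V$. It then contains a nonzero vector killed by $L(-1)$, and it is isomorphic to $U$ by Lemma \ref{vaclike}. So $(1')$ holds for $U$.

Let $S^U_{00}$ be the vacuum entry of the $S$-matrix of $U$. Apply $\tau\mapsto-1/\tau$ to $\ch U=\sum_im_i\,\ch M^i$ and compare the coefficients of $q^{-1}$. This gives
\[
 S^U_{00}=\sum_im_iS_{i0}=\frac1{|G|}\cdot\frac{|G|}p=\frac1p ,
\]
contrary to Proposition \ref{prime} applied to $U$.

Hence $G=1$ and $S_{00}=1$. Since $\sum_iS_{0i}^2=1$ and every $S_{0i}$ is positive, $V$ is its only irreducible module. Theorem \ref{unique} now gives $V\cong V^\natural$.
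\end{proof}

\begin{rem}
Holomorphy can fail if we weaken $(1')$ to ``top weight $\ge1$'', weaken $(2)$ to ``rank $\le24$'', or drop $(3)$.

For $(1')$, the example is $V_\Lambda^+$ (cf.\ \cite{d}). For $(2)$, it is the baby monster VOA. This has rank $47/2$, no vectors of weight $1$, and three irreducible modules, of top weights $0$, $3/2$ and $31/16$ \cite{y}.

For $(3)$, let $K\subset\Lambda$ be a sublattice with Gram matrix $\smat4{-1}{-1}4$ (see \cite[Chapter 10]{cs}), and let $M=K^\perp$. The nonzero classes of $K^*/K\cong\Z/15\Z$ have representatives of norms $4/15$, $2/5$, $2/3$, $16/15$ and $8/5$. Since $\Lambda$ is unimodular of minimum $4$, every vector in $M^*\setminus M$ has norm at least $4-8/5=12/5$. The classes of order $3$ in $M^*/M$ have norm $-2/3$ modulo $2$. So $M$ and the root lattice $A_2$ can be glued to an even lattice $L$ of rank $24$ and determinant $5$. Each vector in $L^*\setminus L$ has its first component in $M^*\setminus M$. Thus $V_L$ has four irreducible modules besides itself, all of top weight at least $6/5$.
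\end{rem}

\begin{rem}
We have not classified the VOAs of rank $24$ with $V_1=0$ for which the bound $1$ is attained. Nor have we treated smaller ranks. The baby monster VOA shows that a version of Theorem \ref{main} for all positive ranks up to $24$ would need a bound of at least $3/2$ in $(1')$. We do not know whether $3/2$ suffices.
\end{rem}

\end{document}
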